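# Near-Optimal One-Round Multiway Joins on General Symmetric Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the topology-aware model of massively parallel computation, every link has its own bandwidth and the input may be placed unevenly. Optimal join protocols in this model were known only for two relations on tree networks. We give a one-round protocol for every full conjunctive query, every symmetric network and every data placement. It assigns nested boxes of the output space to nested clusters of the network, and it finds the boxes by maximum-flow computations. Above a threshold that does not depend on the data size, its cost is within a factor polylogarithmic in the network size of the best protocol that encodes each relation separately. For Cartesian products, the guarantee holds against all protocols with any number of rounds. We also show that bounds which examine one level of the network at a time can be off by a polynomial factor. Finally, for heterogeneous machines and skew-free relations of unequal sizes, we determine the optimal one-round load of every query within a constant factor. This was previously known for four families of queries.

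## I. Introduction

The massively parallel computation (MPC) model [1] measures a distributed query plan by the largest amount of data that any machine receives. Its basic join algorithm is HyperCube [2], which hashes each variable to one axis of a grid of machines. For one round, HyperCube is optimal up to logarithmic factors on skew-free data [1], [3]. A variant of it is worst-case optimal on arbitrary data [4]. These results, and recent multi-round ones such as [5], assume identical machines and a uniform network.

Blanas, Koutris and Sidiropoulos [6] introduced a topology-aware model, in which a round costs as much as its most congested link. Hu, Koutris and Blanas [7] gave near-optimal protocols for set intersection, the product of two relations and sorting, with guarantees relative to the initial placement. Hu and Koutris [8] added the binary join. Both papers require the network to be a symmetric tree. Frisk and Koutris [9] treated general queries on skew-free or dense data, for machines of different capacities joined by a uniform network. For relations of unequal sizes they proved a lower bound, and they matched it for the Cartesian product, binary join, star and triangle queries. Bounds for general topologies are known in a different model, which counts rounds of short messages [10].

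To our knowledge, the topology-aware complexity of general joins was open even on trees, and that of binary joins was open on general networks. One obstacle is that the best HyperCube shape for a rack need not contain the best shape for a machine inside it.

*Contributions:* First, we give a one-round protocol for all queries, symmetric networks and placements, with a polynomial-time planner. Second, we prove a converse that matches it up to a polylogarithmic factor. Third, we exhibit a two-level tree in which either level alone permits constant cost, while the two together force polynomial cost. Fourth, we close the unequal-size case of [9] for all queries on skew-free data.

The proofs combine new and known ingredients.

- The main new ingredient is a nested box lemma (Lemma 4). It replaces the arbitrary sets of tuples that reach nested clusters by nested boxes. It can be viewed as an approximate, hierarchical form of the Bollobás–Thomason box theorem [11].
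- A pooling rule reduces an arbitrary placement to instances in which the data enter at the top of a subtree.
- We use Räcke's decomposition [12], the counting of known tuples from [1], and the heavy patterns and hard instances of [4]. Our rounding follows Lyons's second-moment argument for percolation on trees [13].

Section II states the model, and Section III describes the scheme. Section IV gives its cost and the converse. Section V compares it with earlier results and treats heterogeneous machines. Section VI concludes, and the appendices contain the proofs.

*Notation Convention.* We write $[a]=\{1,\dots,a\}$, and $\log$ has base 2. The query is fixed, and hidden constants depend only on it. The symbols $\tilde O$ and $\tilde\Omega$ also hide powers of the logarithm of the network size.

## II. Network Model and Problem Formulation

The query is the natural join of distinct relations $R_1,\dots,R_m$ on a set $X$ of $k$ variables. Relation $R_j$ has the variable set $X_j\neq\emptyset$. Put $\ell=k+m$.

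The network is a connected graph $G=(V,E)$ with $n\ge2$ vertices. Link $e$ has bandwidth $w_e>0$ in each direction. Let $w_{\min}$ be the least bandwidth, and let $w(U)$ be the total bandwidth of the links leaving $U\subset V$. The vertices in $V_C\subseteq V$ are compute nodes, and the others only route.

Each relation is partitioned into fragments. Node $v\in V_C$ *owns* $N_{j,v}$ tuples of $R_j$, and these numbers are public. Let $N_j=\sum_vN_{j,v}\ge1$ and $N=\max_jN_j$. Values lie in $[D]$, where $D\ge\max\{N^2,7mn\}$, and a *word* is $\log D$ bits.

A round costs the maximum, over directed links $e$, of the number of words on $e$ divided by $w_e$. The costs of the rounds are added. A multicast message is counted once on each link it uses. All information that crosses a link is counted, including addresses. Thus the outputs of a vertex set $U$ are determined by its own data, the shared random string and the bit strings entering $U$.

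A protocol must always be correct: every answer is output by some node, and nothing else is output. It *has cost $C$* if, on every database, its cost is at most $C$ with probability at least $2/3$.

Fix $\tau=n^c$, where $c$ is a sufficiently large constant. A value is *heavy* for a variable if it occurs more than $\max\{1,N_{j,v}/\tau\}$ times in that column of some fragment. Each variable has at most $mn\tau$ heavy values. As in [4], all protocols are given the list of heavy values.

A protocol is *separable* if, for a fixed random string and heavy list, the string on each link consists of $m$ parts, of which the $j$-th depends only on the fragments of $R_j$. This covers every one-round protocol in which each message is an arbitrary encoding of one fragment. In particular, it covers all one-round protocols when no node owns tuples of two relations. The one-round lower bounds of [1], [9] likewise keep the relations on separate servers.

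We consider three settings, each with a threshold $C_0$.

| Setting | Databases | Competing protocols | $C_0$ |
|---|---|---|---|
| General | all | separable | $(mn\tau)^k/w_{\min}$ |
| Skew-free | no value repeats in a column of a relation | separable | $1/w_{\min}$ |
| Product (the $X_j$ are disjoint) | all | all, with any number of rounds | $1/w_{\min}$ |

In the general setting, the nodes can produce the heavy list themselves by a broadcast of cost $O(C_0)$. The other two settings do not need it.

**Definition 1.** In each setting, the optimal cost $C^*$ is the infimum of the costs of the competing protocols, for the given network and the given numbers $N_{j,v}$.

## III. Nested Box Approach for Multiway Joins

### A. 2-Dimensional Example

**Example 1.** Consider the product of two relations of size $N$, and suppose for now that all tuples are available at a top switch. Rack A can receive $N/2$ tuples of each relation and has eight machines, each of which can receive $N/4$. Rack B can receive $N$ and has three machines, each of which can receive $N/2$.

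Identify the output with the unit square. The machines of A have room for a total area of $8/16$, but they see only tuples that entered the rack, so they cover at most $1/4$. Rack B is limited by its machines to area $3/4$.

Give one quadrant to A and divide it among four of its machines. Give the other three quadrants to the machines of B. Every machine's box lies inside its rack's box, so both levels of constraints hold. The areas form a flow of value 1 from the top switch to the machines. The general scheme computes such a flow, choosing the shapes of the boxes at the same time.

### B. General Achievable Scheme

The scheme has a parameter $C\ge C_0$, its target cost. Put $\beta(U)=8Cw(U)$.

**Cluster Hierarchy.** A *hierarchy* is a family of subsets of $V$, called clusters, that contains $V$ and all singletons, and in which any two members are nested or disjoint. It forms a tree with at most $2n$ clusters. We use the following result.

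**Lemma 1** (Räcke [12]; see also [14, Sec. 2.1]). *There are a hierarchy with $O(\log n)$ levels and, for each pair of vertices, a distribution on paths joining them, with the following property. Take any multiset of vertex pairs such that, for each cluster $U\ne V$, at most $\lambda w(U)$ pairs have exactly one end in $U$. If every pair draws a path, then the expected number of paths through each link $e$ is at most $\alpha\lambda w_e$, where $\alpha=O(\log^3n)$.*

For polynomially bounded integer bandwidths, these objects can be computed in polynomial time with $\alpha=O(\log^4n)$ [15]. Choose $d=\Theta(\log n)$ that is at least $\log n$ and at least the number of levels. Set
$$
\varepsilon=\frac1{32\ell d^2},\qquad \gamma=\frac{\varepsilon^\ell}8,\qquad \nu=\frac{\varepsilon^\ell}{16n},\qquad \Lambda=5m\Big(\frac2\varepsilon\Big)^{\ell+1}. \tag{1}
$$

**Heavy Patterns.** The *pattern* of a tuple or an answer is the set of variables at which it is heavy. In the general setting, the scheme runs one copy in parallel for each $S\subseteq X$. This copy uses the tuples of $R_j$ whose pattern is $S\cap X_j$.

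If $X_j\subseteq S$, there are at most $(mn\tau)^k$ such tuples, and they are broadcast. Let $J=\{j:X_j\not\subseteq S\}$. Give each $j\in J$ a new *private coordinate* $\pi_j$, and put
$$
I_j=(X_j\setminus S)\cup\{\pi_j\},\qquad I=\bigcup_{j\in J}I_j .
$$
The skew-free setting uses only $S=\emptyset$. The product setting uses one copy, with all tuples, $J=[m]$ and $I_j=\{\pi_j\}$. In all cases $|I|\le\ell$. If $J=\emptyset$, the copy needs nothing beyond the broadcast.

**Fragment Pooling.** This step is part of the plan and moves no data. For each $j\in J$, start every nonempty fragment of $R_j$ at its singleton, and process the clusters from the bottom up.

If $U\neq V$ and the fragments arriving at $U$ have total size at most $4m\beta(U)$, then $U$ *forwards* them to its parent. Otherwise, the arriving fragments, if any, form a *pool at $U$*. Sizes here are the public numbers $N_{j,v}$.

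A *combination* is a choice of one pool $P_j$ for each $j\in J$. We write $U_j$ for the cluster of $P_j$ and $M_j$ for its size. When the $U_j$ form a chain under inclusion, $U_*$ denotes the smallest.

**Shape Flow.** A *shape* is a vector $s\in\{1,\frac12,\frac14,\dots\}^I$ with $\operatorname{vol}(s):=\prod_is_i\ge\nu$. There are at most $K=(1+\log(1/\nu))^\ell$ shapes. Write $s(I_j)=\prod_{i\in I_j}s_i$.

For a combination whose clusters form a chain, define a directed graph of *states*. The source state is $(U_*,\mathbf 1)$. The other states are the pairs $(W,s)$, with $W\subsetneq U_*$ a cluster and $s$ a shape, such that
$$
M_j\,s(I_j)\le\Lambda\beta(W)\qquad\text{for all }j\in J. \tag{2}
$$
There is an arc from $(W,s)$ to $(W',s')$ when $W'$ is a child of $W$ and $s'\le s$ in every coordinate. The sinks are the states $(\{v\},s)$ with $v\in V_C$. State $(W,s)$ has capacity $\operatorname{vol}(s)$. Let $\Phi$ be the maximum flow value.

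**Feasibility Test.** The value $C$ *passes* if every combination in every copy satisfies three conditions:

- (T1) The clusters $U_j$ form a chain.
- (T2) $M_j\le20m\beta(W)$ for every $j\in J$ and every cluster $W$ with $U_*\subseteq W\subsetneq U_j$.
- (T3) $\Phi\ge\gamma$.

**Box Assignment.** For each combination, take a maximum flow. Every state that carries flow, except the source, picks one incoming arc with probability proportional to the flow on that arc. This gives it a parent state.

The source receives the cube $[0,1)^I$. From the top down, every other state $(W,s)$ that carries flow receives a uniformly random dyadic box of shape $s$ inside the box of its parent. All choices are independent. We call this a box of $W$.

Repeat the experiment $T=\lceil(d/\gamma)\ln(2\nu^{-\ell})\rceil$ times, and keep all the boxes. If the boxes of the compute nodes do not cover the cube, start again.

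**Shuffle Phase.** Independent uniform hash functions map the values of each variable in $I$ to $[0,1)$. Another such function for each $\pi_j$ maps whole tuples of $R_j$ to $[0,1)$. A tuple $t$ of $R_j$ thus has a point $h(t)\in[0,1)^{I_j}$.

Its *destinations* are the compute nodes that have a box whose projection on $I_j$ contains $h(t)$, in some combination that includes the pool of $t$. List the owner and the destinations in the left-to-right order of the leaves of the hierarchy. Join consecutive nodes by independent random paths from Lemma 1, and multicast $t$ along a spanning tree of their union.

**Join Phase.** Each compute node joins the tuples that it holds.

*Remark 1.* A route is determined by the tuple, its owner, its relation, the copy and the shared random string, so each packet has $O(1)$ words. The scheme is separable and uses one round.

## IV. Achievable Cost and Optimality

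### A. Achievable cost

**Theorem 1.** *Suppose that $C\ge C_0$ passes the test. Then, in each of the three settings, the scheme is always correct, and on every database its cost is $O(C\log^{6\ell+7}n)$ with probability at least $1-n^{-2}$.*

*Proof:* The cost is bounded in Appendix A, and correctness is shown in Appendix B. ∎

### B. Optimality

**Theorem 2.** *In each of the three settings, if some competing protocol has cost $C\ge C_0$, then $C$ passes the test. This holds for every hierarchy with at most $d$ levels.*

*Proof:* See Appendix C. ∎

**Corollary 1.** *For every query, symmetric network and placement, and in each of the three settings, there is a one-round separable protocol of cost*
$$
O\big(\log^{6\ell+7}n\big)\cdot\max\{C^*,C_0\}.
$$
*Given the objects of Lemma 1, its plan can be computed in expected time polynomial in $n$, $\log N$ and the bit length of the bandwidths.*

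*Proof:* Try $C=C_0,2C_0,4C_0,\dots$, and use the first value that passes. By Theorem 2, it is at most $\max\{C_0,2C^*\}$. Sending everything to one node shows that $C^*=O(N/w_{\min})$, so there are $O(\log N+1)$ trials.

Each copy has at most $n^m$ combinations, and each combination needs a maximum flow on at most $2nK$ states. Lemma 2 in Appendix A bounds the time for Box Assignment. Theorem 1 gives the cost. ∎

### C. Optimality Example

**Example 2.** We show that the nesting constraint $s'\le s$ reflects a real cost. In the skew-free setting, consider the query
$$
R_1(x,y_1,y_2),\quad R_2(x,z_1,z_2),\quad R_3(y_1),\quad R_4(y_2),\quad R_5(z_1),\quad R_6(z_2).
$$
Let $N_1=N_2=qM$ and $N_3=\dots=N_6=M$, where $q^4$ divides $M$. A top switch is joined to $q$ rack switches by links of bandwidth $M$. Each rack switch is joined to $q^3$ machines by links of bandwidth $M/q$. Every relation is spread evenly over the machines.

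If the machine links had unlimited bandwidth, cost $O(1)$ would suffice: hash $R_1$ and $R_2$ to the racks by $x$, and broadcast the unary relations. If instead the rack links had unlimited bandwidth, cost $O(1)$ would again suffice: run HyperCube with $q$ buckets for each of $y_1,y_2,z_1,z_2$.

Now keep both limits, and suppose that a separable protocol has cost $C\ge1$. Apply Theorem 2 to the hierarchy formed by $V$, the racks and the singletons. All fragments are forwarded to $V$, so $M_j=N_j$, and $\Phi\ge\gamma$.

Rack states of volume below $\gamma/(4qK)$ carry at most $\gamma/4$ in total. So do machine states of volume below $\gamma/(4q^4K)$. Hence there are a rack shape $s$ and a machine shape $s'\le s$ that satisfy (2), with
$$
\operatorname{vol}(s)=\tilde\Omega(q^{-1}),\qquad \operatorname{vol}(s')=\tilde\Omega(q^{-4}).
$$
At the rack, (2) gives
$$
s_x\operatorname{vol}(s)\le s(I_1)\,s(I_2)=\tilde O(C^2/q^2),
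$$
so $s_x=\tilde O(C^2/q)$. At the machine, it gives
$$
\operatorname{vol}(s')\le s_x\prod_{j=3}^6s'(I_j)=\tilde O(C^6/q^5).
$$
Therefore $C=\tilde\Omega(q^{1/6})$, which is polynomial in the network size.

## V. Discussions

### A. Symmetric Networks

For two relations on a tree, the protocols of [7], [8] have better approximation factors than ours, and [8] adapts to the skew of the given input. Corollary 1 gives up these refinements to cover all queries and all symmetric networks.

The lower bounds of [7] examine one link, or one set of links with none below another, at a time. No bound of this kind is tight for general queries. In Example 2, such a set leaves at least half of the racks with one level unconstrained, and those racks can compute the query at cost $O(1)$.

Outside the product setting, our converse concerns separable protocols. Some restriction is necessary, since combining relations over several rounds is known to reduce the load of some queries [4]. We do not determine the optimal multi-round cost of general queries.

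### B. Heterogeneous Machines

In the model of [9], each relation lies on its own input server, and the servers send one round of messages to $p$ machines. Each machine has a nondecreasing cost function. A target cost therefore amounts to a budget of $B_c$ words for each machine $c$. Assume $D\ge\max\{N^2,7mp\}$, and define
$$
F(B)=\min_u\prod_{j=1}^m(B/N_j)^{u_j}.
$$
The minimum is over fractional edge packings, that is, vectors $u\ge0$ with $\sum_{j:x\in X_j}u_j\le1$ for every variable $x$.

**Theorem 3.** *Consider any query on skew-free databases with any relation sizes. Let $p\ge2$, let $B_c\ge\log p$ for all $c$, and put $\eta=8^{-m}/2$.*

*(a) If a one-round protocol respects all budgets with probability at least $2/3$ on every database, then $\sum_cF(B_c)\ge\eta$.*

*(b) If $\sum_cF(B_c)\ge\eta$, then there is a one-round protocol in which, with probability at least $1-p^{-2}$, every machine $c$ receives $O(B_c)$ words.*

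*Proof:* See Appendix D. ∎

Part (a) is a version of the lower bound of [9], and part (b) is the missing upper bound. For linear cost functions, the two parts determine the optimal cost within a constant factor whenever it lets every machine receive $\log p$ words.

## VI. Conclusion

Nested boxes give a near-optimal one-round protocol for every join on every symmetric network, for any placement of the input. Up to polylogarithmic factors, and above the threshold $C_0$, the optimal cost is the point at which a family of flow problems on clusters and shapes becomes feasible. It cannot be read off one level of the network at a time. Constant approximation factors on trees, asymmetric networks and multi-round protocols for general queries remain open.

## Appendix A: Proof of Theorem 1

**Lemma 2.** *If $\Phi\ge\gamma$, then each attempt of Box Assignment covers the cube with probability at least $1/2$, and this can be checked in polynomial time. Every cluster $W\subsetneq U_*$ receives at most $KT$ boxes, all satisfying (2). Every box of a compute node in $W$ lies in a box of $W$.*

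*Proof:* The last two statements hold by construction. For the first, consider one repetition. Let $\theta(a)$ be the flow through state $a$, and ignore states with $\theta(a)=0$. Let $\mathcal B_a$ be the box of $a$ and $\operatorname{vol}(a)$ its volume. Fix a point $z$ of the cube, and put
$$
Y=\sum_{a\text{ sink}}\frac{\theta(a)}{\operatorname{vol}(a)}\,\mathbf 1[z\in\mathcal B_a].
$$
Given the choice of parents, $\Pr[z\in\mathcal B_a]=\operatorname{vol}(a)$. Hence $\mathbb EY=\Phi$. Similarly, if the chains of parents from $a$ and $a'$ first meet at $b$, then
$$
\Pr[z\in\mathcal B_a\cap\mathcal B_{a'}]=\operatorname{vol}(a)\operatorname{vol}(a')/\operatorname{vol}(b).
$$
Let $\psi(a,b)$ be the probability that the chain from $a$ visits $b$. Flow conservation gives $\sum_{a\text{ sink}}\theta(a)\psi(a,b)=\theta(b)$, by induction from the sinks.

Two chains use independent choices until they meet. They therefore first meet at $b$ with probability at most $\psi(a,b)\psi(a',b)$. It follows that
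$$
\mathbb EY^2\le\sum_b\frac{\theta(b)^2}{\operatorname{vol}(b)}\le\sum_b\theta(b)\le d\,\Phi .
$$
By Cauchy–Schwarz, $\Pr[Y>0]\ge\Phi/d\ge\gamma/d$.

All boxes are unions of cells of one dyadic grid with at most $\nu^{-\ell}=n^{O(1)}$ cells. After $T$ repetitions, a given cell is uncovered with probability at most $\nu^\ell/2$. A union bound finishes the proof, and the cells can be checked one by one. ∎

The broadcasts occur only in the general setting. They cost $O(C)$, because $(mn\tau)^k\le Cw_{\min}$. We bound the remaining traffic in three steps.

**Step 1: tuples per box.** Fix a copy, a combination, an index $j\in J$, and a box of shape $s$ of a cluster $W\subsetneq U_*$. Let $H$ count the tuples $t$ of $P_j$ that this copy uses and for which $h(t)$ lies in the projection of the box. Put $\mu=\Lambda\beta(W)$. By (2), $\mathbb EH\le M_js(I_j)\le\mu$.

The number of choices just made is at most $2^k\cdot n^m\cdot m\cdot2n\cdot KT$. This is $n^{O(1)}$ and does not depend on $\tau$.

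In the skew-free and product settings, $H$ is a sum of independent indicators, and $\mu\ge\Lambda\ge\log n$. By the Chernoff bound, $H=O(\mu)$ for all choices with probability at least $1-n^{-2}/2$.

In the general setting, two tuples have independent points unless they agree on a variable of $X_j\setminus S$. Their values at these variables are not heavy. Each tuple therefore agrees in this way with at most $k(n+M_j/\tau)$ tuples of the pool, including itself. Thus
$$
\operatorname{Var}H\le k(n+M_j/\tau)\,\mu .
$$
Also $\mu\ge\tau$, and $\mu\ge\nu M_j$ by (2). Chebyshev's inequality gives
$$
\Pr[H>2\mu]\le k(n+\nu^{-1})/\tau .
$$
When the exponent in $\tau=n^c$ is large enough, a union bound gives the same conclusion as before. Fix hash functions for which it holds.

**Step 2: tuples per cluster.** Say that a cluster $W\ne V$ *splits* a tuple if the owner and destinations of the tuple lie neither all inside nor all outside $W$. Fix a copy and a relation $R_j$. If $W$ splits a tuple, then some destination, obtained from some combination, lies on the other side of $W$ from the owner. Both nodes lie in $U_j$, so $W\subsetneq U_j$. There are three cases.

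1. *The owner is in $W$.* Then $W$ forwarded the owner's fragment. There are at most $4m\beta(W)$ such tuples.
2. *The destination is in $W$, and $U_*\subseteq W$.* By (T2), the pool has size at most $20m\beta(W)$. At most $d$ pools of $R_j$ lie at ancestors of $W$, which gives at most $20md\beta(W)$ tuples.
3. *The destination is in $W$, and $W\subsetneq U_*$.* All pools of the combination lie at ancestors of $W$, so there are at most $d^m$ such combinations. The point $h(t)$ lies in the projection of a box of $W$. Lemma 2 and Step 1 give $O(d^mKT\Lambda\beta(W))$ tuples.

Summing over copies and relations, $W$ splits at most $\Gamma\beta(W)$ tuples, where
$$
\Gamma=O(d^mKT\Lambda)=O(\log^{5\ell+m+4}n).
$$
We may take $\Gamma\ge\log n$.

**Step 3: routing.** Every cluster is an interval in the order of the leaves. It therefore separates at most two consecutive pairs in the list of a tuple, and none unless it splits that tuple. Lemma 1 applies with $\lambda=16\Gamma C$.

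The number of paths through a link $e$ is a sum of independent indicators with mean at most $16\alpha\Gamma Cw_e$, and $Cw_e\ge1$. By the Chernoff bound, every link carries $O(\alpha\Gamma Cw_e)$ packets with probability at least $1-n^{-2}/2$. Since $\alpha=O(\log^4n)$ and $m\le\ell-1$, the cost is $O(C\log^{6\ell+7}n)$. ∎

## Appendix B: Correctness of the Scheme

Nodes join only genuine tuples, so they output only genuine answers.

Conversely, let $a$ be an answer, and let $t_j$ be its projection on $X_j$. Consider the copy for the pattern of $a$, or the only copy outside the general setting. The tuples $t_j$ with $j\notin J$ are broadcast, which settles the case $J=\emptyset$.

Otherwise, the pools of the tuples $t_j$ with $j\in J$ form a combination. The points $h(t_j)$ agree on shared coordinates, so they are projections of one point of $[0,1)^I$. That point lies in a box of some compute node for this combination. This node receives every $t_j$ and outputs $a$. ∎

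## Appendix C: Proof of Theorem 2

Fix a copy of the scheme with $J\neq\emptyset$. We first describe the competing protocol by events on a product space. We then replace these events by boxes. Call $U$ *relevant* if it is a cluster other than $V$, or the complement of such a cluster.

**Lemma 3.** *There exist the following objects:*

- *independent finite random variables $Z_i$, $i\in I$;*
- *for each $j\in J$, a function $O_j$ of $Z_{\pi_j}$ with $\Pr[O_j=v]=N_{j,v}/N_j$;*
- *a function $\phi$ of $Z$ with values in $V_C\cup\{\bot\}$;*
- *for each $j\in J$ and each relevant $U$, an event $A_j(U)$ determined by $(Z_i)_{i\in I_j}$.*

*They satisfy:*

*(i) $\Pr[\phi\ne\bot]\ge1/2$, also after conditioning on any possible values of the $O_j$;*

*(ii) $\{\phi\in U\}\subseteq A_j(U)$;*

*(iii) $\Pr[A_j(U),\,O_j\notin U]\le\beta(U)/N_j$.*

*Proof:* We begin with the general and skew-free settings.

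**Hard distribution.** For $j\notin J$, fix any instance of $R_j$ that contains the all-ones tuple. For $j\in J$, let $R_j$ have $N_j$ slots, of which $N_{j,v}$ belong to node $v$. Fill the columns in $S$ with ones. Fill each other column with an independent, uniformly random injection from the slots to $[D]$.

The heavy list is the same for all these databases. By averaging, we can fix the random string so that the cost is at most $C$ with probability at least $2/3$.

Call $R_j$ *cheap* if the $j$-th part of the traffic has at most $Cw_e$ words on every directed link $e$. By separability, these events are independent. Their intersection has probability at least $2/3$, so
$$
\sum_{j\in J}\Pr[R_j\text{ is not cheap}]\le-\sum_{j\in J}\ln\Pr[R_j\text{ is cheap}]\le\ln\tfrac32<0.41 .
$$

**Known tuples.** The *$j$-view* of $U$ consists of its fragments of $R_j$ and the $j$-th parts of the strings entering it. A tuple is *known to $U$* if it belongs to every instance of $R_j$ in the support that gives the same $j$-view.

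If a node of $U$ outputs an answer, then its projection on $X_j$ is known to $U$. Otherwise we could replace $R_j$ without changing any view of $U$, and the output would be wrong.

Condition on the fragments of $R_j$ inside $U$. Since $Cw_e\ge1$, cheap instances give at most $D^{2Cw(U)}$ views. Suppose that a view makes $g$ tuples owned outside $U$ known. In a column outside $S$, these tuples prescribe $g$ distinct values that must occur in the outside slots. The view therefore has conditional probability at most $(N/D)^g\le D^{-g/2}$.

Hence the probability that $R_j$ is cheap and $U$ knows more than $\beta(U)=8Cw(U)$ outside tuples is at most $D^{-2Cw(U)}\le D^{-2}$. The sum over all $j$ and all relevant $U$ is at most $4mn/D^2<0.09$.

Call $R_j$ *good* if it is cheap and every relevant $U$ knows at most $\beta(U)$ of its tuples owned outside $U$. Then
$$
\sum_{j\in J}\Pr[R_j\text{ is not good}]\le\tfrac12. \tag{3}
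$$

**Planting an answer.** For $x\notin S$, let $Z_x$ be uniform in $[D]$. Let $a$ be the assignment with these values and with ones on $S$.

Let $Z_{\pi_j}$ consist of a uniform slot and an independent sample of the $j$-th relation. Let $O_j$ be the owner of that slot. In each column $x\notin S$ of the sample, exchange the value in that slot with the value $Z_x$, wherever either occurs. Call the result $R_j$.

Then $R_j$ is determined by $(Z_i)_{i\in I_j}$, and it has the projection of $a$ in the chosen slot. Given the slot, $R_j$ has the hard distribution. In particular, $R_j$ is independent of the slot.

The resulting database lies in the support and has $a$ as an answer. If every $R_j$ with $j\in J$ is good, let $\phi$ be a node that outputs $a$. Otherwise, let $\phi=\bot$. Let $A_j(U)$ be the event that $R_j$ is good and the tuple in the chosen slot is known to $U$.

Property (i) follows from (3) by a union bound, given any choice of slots. Property (ii) was shown above. Property (iii) holds because the slot is uniform and independent of $R_j$.

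**The product setting.** Use the hard distribution with $S=\emptyset$, and fix the random string as before. Define the view of $U$ to be all of its fragments together with all strings entering it, over all rounds. A tuple is known to $U$ if it is present in every database in the support with that view.

The same count applies, now conditioning on all fragments inside $U$. With probability at least $2/3-0.09$, the cost is at most $C$ and each relevant $U$ knows at most $\beta(U)$ outside tuples of each relation. Fix such a database.

Let $Z_{\pi_j}$ be a uniform tuple of $R_j$, and let $O_j$ be its owner. These tuples always form an answer. Let $\phi$ be a node that outputs it, and let $A_j(U)$ be the event that $Z_{\pi_j}$ is known to $U$. Properties (i)–(iii) follow. ∎

**Lemma 4** (Nested boxes). *Let $Z_i$, $i\in I$, be independent finite random variables. Let $\phi$ be a function of $Z$ whose value is $\bot$ or a compute node in $U_*$, with $\Pr[\phi\ne\bot]\ge1/4$. Suppose that, for each cluster $W\subsetneq U_*$ and each $j\in J$, the event $\{\phi\in W\}$ is contained in an event $A_j(W)$ that is determined by $(Z_i)_{i\in I_j}$ and satisfies*
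$$
M_j\Pr[A_j(W)]\le5m\beta(W). \tag{4}
$$
*Then $\Phi\ge\gamma$.*

*Proof:* If $U_*$ is a singleton, then $\Phi=1$. Assume that it is not. Discard values of probability zero, and number the coordinates $1,\dots,|I|$.

Let $E_W=\{\phi\in W\}$ for $W\subsetneq U_*$, and let $E_{U_*}$ be the whole space. Put $p_i^W=\Pr[E_W\mid Z_1,\dots,Z_i]$. On $E_W$, define the *side lengths*
$$
\sigma_i^W=p_{i-1}^W/p_i^W .
$$
They telescope, so $\prod_i\sigma_i^W=\Pr[E_W]$. Also $\sigma_i^{U_*}=1$. We establish two inequalities for clusters with $\Pr[E_W]>0$.

*Projections are small on average:*
$$
\mathbb E\Big[\prod_{i\in I_j}\sigma_i^W\;\Big|\;E_W\Big]\le\Pr[A_j(W)]\qquad(W\subsetneq U_*). \tag{5}
$$
For $z\in E_W$, Bayes' rule gives $\Pr[z_i\mid z_{<i},E_W]=\Pr[z_i]/\sigma_i^W(z)$. Therefore
$$
\Pr[z\mid E_W]\prod_{i\in I_j}\sigma_i^W(z)=\prod_{i\in I_j}\Pr[z_i]\prod_{i\notin I_j}\Pr[z_i\mid z_{<i},E_W].
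$$
The right side is the probability of $z$ in the following experiment. Draw the coordinates in order. Those in $I_j$ follow their original laws. The others follow their laws conditioned on the past and on $E_W$, or an arbitrary law if that condition is impossible.

In this experiment, $(Z_i)_{i\in I_j}$ has its original joint law, so $A_j(W)$ has its original probability. Summing over $z\in E_W\subseteq A_j(W)$ proves (5).

*Sides are nested on average:*
$$
\mathbb E\big[\sigma_i^W/\sigma_i^{W'}\;\big|\;E_W\big]\le1\qquad(W\subsetneq W'\subseteq U_*). \tag{6}
$$
The ratio is a function of $Z_1,\dots,Z_i$. Conditioning on these variables, and then on the first $i-1$ of them, gives
$$
\mathbb E\Big[\mathbf 1_{E_W}\frac{\sigma_i^W}{\sigma_i^{W'}}\Big]
\le\mathbb E\Big[p_{i-1}^W\,\frac{p_i^{W'}}{p_{i-1}^{W'}}\Big]
=\mathbb E\big[p_{i-1}^W\big]=\Pr[E_W].
$$
Here a term is read as zero when $p^W_{i-1}=0$. This proves (6).

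*Regular outcomes.* An outcome with $\phi=v$ determines the chain of clusters from $U_*$ down to $\{v\}$. Call it *regular* if $\Pr[E_{\{v\}}]\ge1/(16n)$ and, for all $W\subsetneq W'$ in its chain and all $i$ and $j$,
$$
\prod_{i'\in I_j}\sigma_{i'}^W\le\frac{\Pr[A_j(W)]}{\varepsilon},\qquad \sigma_i^W\le\frac{\sigma_i^{W'}}{\varepsilon}. \tag{7}
$$
The first requirement excludes probability at most $1/16$.

For each $W$, there are at most $\ell d$ inequalities in (7). By (5), (6) and Markov's inequality, each fails on a part of $E_W$ of probability at most $\varepsilon\Pr[E_W]$. Since $\sum_W\Pr[E_W]\le d$, these failures exclude at most $\ell d^2\varepsilon=1/32$. The regular outcomes therefore have probability at least $1/8$.

*From outcomes to paths.* Fix a regular outcome and a cluster $W$ in its chain. Let $s_i^W$ be the maximum of $\min\{1,\sigma_i^{W''}\}$ over the clusters $W''\subseteq W$ in the chain, rounded up to a power of two.

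These vectors are nonincreasing down the chain, and $s^{U_*}=\mathbf 1$. Taking $W'=U_*$ in (7) shows that $\sigma_i^W\le1/\varepsilon$. Together with (7), this gives
$$
\varepsilon\,\sigma_i^W\le s_i^W\le\frac2\varepsilon\,\sigma_i^W .
$$
The lower bound yields
$$
\operatorname{vol}(s^W)\ge\varepsilon^\ell\Pr[E_W]\ge\nu, \tag{8}
$$
so $s^W$ is a shape. For $W\subsetneq U_*$, the upper bound, (7) and (4) yield
$$
M_j\,s^W(I_j)\le(2/\varepsilon)^\ell\,\varepsilon^{-1}\cdot5m\beta(W)\le\Lambda\beta(W).
$$
Thus the pairs $(W,s^W)$ form a path of states from the source to a sink.

For each regular outcome $z$, send $\varepsilon^\ell\Pr[z]$ units along its path. A state $(W,s)$ that is used carries at most $\varepsilon^\ell\Pr[E_W]$, which is at most $\operatorname{vol}(s)$ by (8). The flow is feasible, and its value is at least $\varepsilon^\ell/8=\gamma$. ∎

**Proof of Theorem 2.** Fix a combination, and take the space of Lemma 3. For each $j\in J$, condition on $O_j$ being the owner of a fragment in $P_j$. Denote the resulting probability by $\Pr'$. The coordinates remain independent, and $\Pr'[\phi\ne\bot]\ge1/2$ by (i).

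If $U_j\ne V$, the pooling rule gives $M_j>4m\beta(U_j)$. Apply (ii) and (iii) to $V\setminus U_j$:
$$
{\Pr}'[\phi\in V\setminus U_j]\le\beta(U_j)/M_j<1/(4m).
$$
Hence, with probability at least $1/4$, the node $\phi$ lies in every $U_j$. These clusters have a common vertex, so they form a chain. This proves (T1), and it shows that $\Pr'[\phi\in U_*]\ge1/4$.

Next, let $W\subsetneq U_j$ be a cluster. The fragments of $P_j$ owned inside $W$ were forwarded by $W$, so their total size is at most $4m\beta(W)$. By (iii),
$$
M_j\,{\Pr}'[A_j(W)]\le4m\beta(W)+\beta(W)\le5m\beta(W). \tag{9}
$$
If $U_*\subseteq W$, then $\Pr'[A_j(W)]\ge1/4$ by (ii), and (9) gives (T2).

Finally, replace $\phi$ by $\bot$ whenever it lies outside $U_*$. By (9), Lemma 4 applies under $\Pr'$, and it gives (T3). ∎

## Appendix D: Proof of Theorem 3

**Part (a).** The protocol is separable, and the $j$-view of machine $c$ is a single string. Repeat the proof of Lemma 3 with $S=\emptyset$, using only the sets $U=\{c\}$ and replacing $Cw(U)$ by $B_c$.

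No machine owns any tuples. We obtain $\Pr[\phi\neq\bot]\ge1/2$ and events $A_j(c)\supseteq\{\phi=c\}$ with $\Pr[A_j(c)]\le8B_c/N_j$.

Finner's inequality [16] states the following. If each event $A_j$ is determined by the independent coordinates in $I_j$, and $u\geq0$ satisfies $\sum_{j:i\in I_j}u_j\le1$ for every $i$, then
$$
\Pr\Big[\bigcap_jA_j\Big]\le\prod_j\Pr[A_j]^{u_j}.
$$
Every fractional edge packing has $u_j\le1$, so it also meets this condition at the private coordinates. Thus $\Pr[\phi=c]\le8^mF(B_c)$. Summing over $c$ proves (a).

**Part (b).** We use a classical shelf argument (cf. [17], [18]) and include its proof. The shapes of the boxes need not be comparable.

**Lemma 5.** *Let $g_k=3\cdot2^k-2$. Finitely many axis-parallel boxes in $\mathbb R^k$, with sides at most 1 and total volume at least $g_k$, can be translated to cover $[0,1]^k$.*

*Proof:* The case $k=0$ is trivial. For $k\ge1$, call the last side of a box its height, and sort the boxes by nonincreasing height. Cut the list into consecutive groups, closing a group as soon as the total volume of its bases reaches $g_{k-1}$. Every group, including a final unclosed one, has base volume at most $g_{k-1}+1$.

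By induction, the $i$-th closed group covers a slab whose height $h_i$ is the least height in that group. The first group has heights at most 1, and group $i+1$ has heights at most $h_i$. Hence the total volume is at most
$$
(g_{k-1}+1)\Big(1+\sum_ih_i\Big).
$$
Since $g_k=2(g_{k-1}+1)$, we get $\sum_ih_i\ge1$. Stacking the slabs covers the cube. ∎

Take logarithms and apply linear programming duality. This shows that $F(B)$ is the largest volume of a box with sides $s_x\in(0,1]$ such that
$$
N_j\prod_{x\in X_j}s_x\le B\qquad\text{for all }j .
$$
Give machine $c$ exactly $\lceil g_k/\eta\rceil$ copies of an optimal box for $B_c$. The total volume is at least $g_k$, so Lemma 5 places these boxes to cover $[0,1]^k$.

Hash each variable independently to $[0,1]$. Send a tuple to every machine that has a box whose projection contains the point of the tuple. Each answer hashes into some box, so the protocol is correct.

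Machine $c$ receives $O(B_c)$ tuples of each relation in expectation. The tuples of a skew-free relation have independent points, and $B_c\ge\log p$. The Chernoff bound and a union bound over machines and relations finish the proof. ∎
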